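\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{Hypergraph Factors of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among graphs $F$ of maximum degree $\Delta$, the largest minimum degree threshold for an $F$-factor is $1-1/(\Delta+1)$, and it is attained by the clique. For $r$-uniform hypergraphs, a 2007 theorem of Lu and Sz\'ekely shows that the corresponding minimum codegree threshold is at most $1-c/\Delta$, while cliques show that it is at least $1-C\log\Delta/\Delta$.

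We close this gap for every $r$, and the answer depends on parity. The threshold is $1-\Theta_r(1/\Delta)$ when $r$ is even and $1-\Theta_r(\log\Delta/\Delta)$ when $r$ is odd. The same orders govern the containment of all $r$-graphs of maximum degree $\Delta$ on up to $(1-\eps)n$ vertices. The main work is the logarithmic gain in odd uniformity, which needs no assumption on the codegrees of $F$. We obtain it by showing that a partition function is almost log-convex when the edges at one vertex are imposed gradually, and we pass to factors by linear programming duality and absorption.
\end{abstract}

\section{Introduction}

One of the oldest problems on spanning subgraphs asks which minimum degree forces an \emph{$F$-factor}, that is, a set of vertex-disjoint copies of $F$ covering the host. Corr\'adi and Hajnal~\cite{CH} solved it for triangles in 1963, and Hajnal and Szemer\'edi solved it for all cliques in 1970.

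\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]
If $\Delta+1$ divides $n$, then every $n$-vertex graph of minimum degree at least $\big(1-\frac1{\Delta+1}\big)n$ has a $K_{\Delta+1}$-factor.
\end{thm}

In this form the theorem is the extremal case of a statement about maximum degree. By a theorem of Alon and Yuster~\cite{AY}, the same bound is asymptotically sufficient for every fixed $F$ of maximum degree $\Delta$. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Ca} conjectured that it suffices for every spanning subgraph of maximum degree $\Delta$, and Sauer and Spencer~\cite{SS} proved this with $2\Delta$ in place of $\Delta+1$. In this paper we find the correct dependence on $\Delta$ for factors in hypergraphs.

\subsection{Main Results}

An \emph{$r$-graph} is an $r$-uniform hypergraph. The \emph{degree} of a vertex is the number of edges containing it. The \emph{minimum codegree} $\delta_{r-1}(G)$ is the least number of edges containing a set of $r-1$ vertices. We call an $n$-vertex $r$-graph $G$ \emph{$\gamma$-dense} if $\delta_{r-1}(G)\ge(1-\gamma)n$.

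Let $\delta(F)$ be the infimum of those $\delta$ for which every large $r$-graph $G$ with $v(F)\mid v(G)$ and $\delta_{r-1}(G)\ge\delta\, v(G)$ has an $F$-factor. Let $\delta_r(\Delta)$ be the supremum of $\delta(F)$ over all $r$-graphs $F$ of maximum degree at most $\Delta$. The results above give $\delta_2(\Delta)=1-1/(\Delta+1)$.

\begin{question}\label{q:main}
For fixed $r\ge3$, what is the order of $1-\delta_r(\Delta)$ as $\Delta$ grows?
\end{question}

R\"odl, Ruci\'nski and Taraz~\cite{RRT} proved a packing theorem which gives $\delta_r(\Delta)<1$; see also Conlon~\cite{Co}. To our knowledge, the best general order of magnitude comes from the following application of the local lemma.

\begin{thm}[Lu and Sz\'ekely~\cite{LS}]\label{thm:LS}
For $i=1,2$, let $H_i$ be an $r$-graph on at most $n$ vertices with $m_i$ edges, each meeting at most $d_i$ others. If $(d_1+1)m_2+(d_2+1)m_1<\frac1e\binom nr$, then $K_n^r$ contains edge-disjoint copies of $H_1$ and $H_2$.
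\end{thm}

If $H_1$ has maximum degree $\Delta$ and $H_2$ is the complement of a $\gamma$-dense $r$-graph, the left side is at most $2r\gamma\Delta\binom nr$ up to lower order terms in $n$. Hence, for large $n$,
\begin{equation}\label{eq:LS}
\text{every $\tfrac1{6r\Delta}$-dense $r$-graph contains every spanning $r$-graph of maximum degree $\Delta$.}
\end{equation}
In the other direction, the natural examples are cliques. Building on work of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}, Lo and Zhao found the order of the codegree that forces a single clique.

\begin{thm}[Lo and Zhao~\cite{LZ}]\label{thm:LZ}
For $q>r\ge3$, the codegree Tur\'an density of $K_q^r$ is $1-\Theta_r(\log q/q^{r-1})$.
\end{thm}

Since $K_q^r$ has maximum degree $\binom{q-1}{r-1}$, these results place $1-\delta_r(\Delta)$ between $c/\Delta$ and $C\log\Delta/\Delta$. Our main theorem answers Question~\ref{q:main}: each bound is correct for half of the uniformities.

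\begin{thm}\label{thm:main}
For all integers $r\ge2$ and $\Delta\ge2$,
\[
1-\delta_r(\Delta)=\begin{cases}\Theta_r(1/\Delta)&\text{if $r$ is even,}\\ \Theta_r(\log\Delta/\Delta)&\text{if $r$ is odd.}\end{cases}
\]
\end{thm}

The logarithmic gain also holds for an arbitrary subgraph of bounded degree, provided a small proportion of the host is left unused.

\begin{thm}\label{thm:almost}
For every odd $r\ge3$ and $\eps>0$ there is $c>0$ such that the following holds for all $\Delta\ge2$ and all large $n$. Every $(c\log\Delta/\Delta)$-dense $r$-graph on $n$ vertices contains every $r$-graph of maximum degree at most $\Delta$ on at most $(1-\eps)n$ vertices.
\end{thm}

\subsection{Connection to Packing, Tur\'an Densities, and Clique Factors}

Together the two theorems give the Bollob\'as--Eldridge--Catlin problem its correct order for spanning hypergraphs with bounded components.

\begin{cor}\label{cor:components}
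For every odd $r\ge3$ there is $c>0$ such that the following holds for all $\Delta\ge2$, all $K$ and all large $n$. Every $(c\log\Delta/\Delta)$-dense $r$-graph on $n$ vertices contains every $n$-vertex $r$-graph $F$ of maximum degree at most $\Delta$ whose components have at most $K$ vertices.
\end{cor}

\begin{proof}
Let $t$ be the number of possible components up to isomorphism, and put $m=\lfloor n/(2tK)\rfloor$. Write $F$ as the disjoint union of $m$ copies of some $F_0$ and an $r$-graph $F_1$ with fewer than $m$ components of each type. Then $v(F_1)\le n/2$, and there are only boundedly many possibilities for $F_0$. Embed $F_1$ by Theorem~\ref{thm:almost}. The rest of the host is $(2c\log\Delta/\Delta)$-dense, so Theorem~\ref{thm:main} gives it an $F_0$-factor.
\end{proof}

We do not settle the full packing problem. For odd $r$ and spanning $F$ with unbounded components, we have not improved on~\eqref{eq:LS}. Nor do we determine the constants in Theorem~\ref{thm:main}.

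The extremal hosts in Theorem~\ref{thm:main} contain no copy of the tile at all. So the theorem also determines the order of the largest codegree Tur\'an density of an $r$-graph of maximum degree $\Delta$.

The closest earlier work with a logarithmic gain for factors concerns cliques. Addressing a question of Lo and Markstr\"om~\cite{LM}, Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} proved that $1-\delta(K_q^r)\ge c(\log q)^{1-1/(r-1)}/q^{r-1}$. For odd $r$, the case $F=K_q^r$ of Theorem~\ref{thm:main} raises the exponent of the logarithm to $1$.

\subsection{Barriers to Factors of Bounded Degree}

In even uniformity, a graph clique can be hidden inside a hypergraph without raising its degree. The construction is that of Frankl~\cite{Fr} and Sidorenko~\cite{Si} for expanded cliques.

\begin{prop}\label{prop:even}
Let $r$ be even and $\Delta\ge2$. There is an $r$-graph $F$ of maximum degree $\Delta$ such that, for every large $n$, some $(2/\Delta)$-dense $r$-graph on $n$ vertices is $F$-free.
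\end{prop}

\begin{proof}
Take $\Delta+1$ disjoint sets of size $r/2$, and let the edges of $F$ be the unions of two of them. Choose $d$ with $2^d\le\Delta<2^{d+1}$. Label the host vertices as evenly as possible by $\mathbb F_2^d$, and take as edges the $r$-sets with nonzero label sum. An $(r-1)$-set fails to extend by at most $\lceil n/2^d\rceil+r-1\le 2n/\Delta$ vertices. In a copy of $F$ the $\Delta+1$ sets would have distinct label sums, which is impossible.
\end{proof}

Proposition~\ref{prop:even} and~\eqref{eq:LS} prove Theorem~\ref{thm:main} for even $r$. For odd $r$, Theorem~\ref{thm:LZ}, applied with the largest $q$ such that $\binom{q-1}{r-1}\le\Delta$, gives $1-\delta_r(\Delta)=O_r(\log\Delta/\Delta)$.

It remains to find factors when $r$ is odd. As is standard (see~\cite{KM,La}), we deal separately with divisibility barriers and space barriers. Write $f=v(F)$. A \emph{connector} for two vertices $x,y$ of $G$ is a set $S$ of $f-1$ other vertices such that $G[S\cup\{x\}]$ and $G[S\cup\{y\}]$ both contain $F$. A \emph{fractional $F$-tiling} assigns nonnegative weights to copies of $F$ so that each vertex receives total weight at most $1$.

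For each odd $r\ge3$ there is $c>0$ such that the next two lemmas hold whenever $\Delta$ is large, $F$ has maximum degree at most $\Delta$, and $G$ is a $(c\log\Delta/\Delta)$-dense $r$-graph on $n$ vertices.

\begin{lem}\label{lem:div}
There is $\kappa=\kappa(F,\Delta)>0$ such that, for large $n$, every two vertices of $G$ have at least $\kappa n^{f-1}$ connectors.
\end{lem}

\begin{lem}\label{lem:space}
For every $\eta>0$ and large $n$, $G$ has a fractional $F$-tiling of total weight at least $(1-\eta)n/f$.
\end{lem}

\subsection{On the Novelty of Our Proof}

The hypergraph results that usually supply a logarithmic gain, such as the conflict-free matching theorems of~\cite{DP,GJKKL}, require small codegrees. A pair of vertices of our tile may lie in $\Delta$ edges, and Proposition~\ref{prop:even} shows that such pairs can destroy the gain. A proof must therefore use the parity of $r$.

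We count embeddings and show that adding one vertex reduces their density by at most a small power of $\Delta$. This kind of induction is due to Rosenfeld~\cite{Ro}. Hurley and Pirot~\cite{HP} and Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK} combined it with Molloy's idea~\cite{Mo} of resampling a neighbourhood in a triangle-free graph. Our neighbourhoods are far from independent, so they cannot be resampled all at once. Instead we impose the edges at the new vertex gradually and prove that the logarithm of the count is almost convex. This requires resampling only two vertices at a time. The troublesome error terms come from triples of edges that cover no vertex exactly once. When $r$ is odd such a triple has a common vertex, and we use this to show that these triples are rare.

For the space barrier we order the host vertices by their weight in a dual solution, as in Keevash and Mycroft~\cite{KM}. As in~\cite{DHLP}, we then refute the dual solution by placing a disproportionate part of the tile on the lightest vertices. The difficulty is that a random embedding may strongly avoid a prescribed set. We correct this by charging in advance for the edges that vertices placed in that set would later violate.

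\subsection{Inserting a Vertex}\label{sec:insert}

Fix a host $r$-graph $G$ with vertex set $V$ and $|V|=n$. The symbol $\int$ denotes an average over coordinates ranging uniformly over $V$. Let $h\colon V^r\to\{0,1\}$ equal $1$ exactly when its arguments are distinct and do not form an edge of $G$. If $G$ is $\gamma$-dense, then
\begin{equation}\label{eq:codeg}
\text{the average of $h$ over any one coordinate is at most $\gamma$.}
\end{equation}

A \emph{pattern} is an $r$-graph $J$ with a weight function $\mu_v\colon V\to[0,\infty)$ for each vertex $v$. Each pattern is declared either \emph{free} or \emph{injective}. For $x\in V^{V(J)}$ let $h_e=h((x_v)_{v\in e})$ and
\[
W_J(x)=\prod_{v\in V(J)}\mu_v(x_v)\prod_{e\in E(J)}(1-h_e).
\]
In the injective case $W_J$ also has a factor $\one[x_u\ne x_v]$ for each pair of vertices $u\neq v$. Put $Z(J)=\int W_J$, which is $1$ if $J$ has no vertices. Let $\Prob_J$ and $\E_J$ refer to the probability measure with density $W_J/Z(J)$. We call $J$ \emph{$M$-stable} if $Z(J'-u)\le M\,Z(J')$ for every induced subpattern $J'$ and every vertex $u$ of $J'$. In particular, a stable pattern has $Z(J)>0$.

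Our main technical result is the following.

\begin{thm}\label{thm:insert}
Let $r\ge3$ be odd, let $D$ be large in terms of $r$, and put $M=D^{1/(300r^2)}$. Let $G$ be $\gamma$-dense with $\gamma\le M/D$ and $n\ge D^3$. Let $J$ be a pattern with maximum degree at most $D$ and all weights at most $M$, and suppose that $J-v$ is $M$-stable. Obtain $J^\circ$ from $J$ by deleting the edges containing $v$. Suppose that $Z(J^\circ)>0$, and set $R=\E_{J^\circ}\sum_{e\ni v}h_e$. If $Z(J^\circ)e^{-R-1}\ge Z(J-v)/M$, then
\[
Z(J)\ge Z(J^\circ)\,e^{-R-1}.
\]
\end{thm}

Thus the chance of violating no edge at $v$ is at least a constant times its Poisson prediction, even when the expected number $R$ of violations is logarithmic in $D$.

\subsection{Notation and Paper Organization}

Section~\ref{sec:overview} fixes parameters, proves Theorem~\ref{thm:almost} and outlines the argument for factors. Section~\ref{sec:div} proves Lemma~\ref{lem:div}. Section~\ref{sec:space} proves Lemma~\ref{lem:space} and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tech} proves Theorem~\ref{thm:insert}.

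From now on $r\ge3$ is odd. Logarithms are natural, implicit constants depend only on $r$, and $o(1)$ refers to $\Delta\to\infty$. We write $d_J(u,v)$ for the number of edges of $J$ containing $u$ and $v$. Note that if $G$ is $\gamma$-dense and $|B|\ge\rho n$, then $G[B]$ is $(\gamma/\rho)$-dense. By decreasing $c$, it suffices to prove our theorems for large $\Delta$.

\section{Proof Overview}\label{sec:overview}

The almost spanning result is a direct induction.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Put $D=\Delta$, $M=D^{1/(300r^2)}$ and $\gamma=\eps\log M/(2\Delta)$. Regard the given $r$-graph as an injective pattern with all weights $1$. We show by induction on the number of vertices that each induced subpattern $J$ is $M$-stable. Let $v\in V(J)$. At least $\eps n$ host vertices are unused by any map of $J-v$, so $Z(J^\circ)\ge\eps Z(J-v)$. By~\eqref{eq:codeg}, $R\le\gamma\Delta/\eps=\frac12\log M$. For large $\Delta$ we have $\eps e^{-R-1}\ge1/M$, so Theorem~\ref{thm:insert} gives $Z(J)\ge Z(J-v)/M$. This completes the induction. Any map of positive weight is an embedding.
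\end{proof}

For the rest of Sections~\ref{sec:overview}--\ref{sec:space}, $\Delta$ is large and $F$ is an $r$-graph with $f$ vertices, at least one edge, and maximum degree at most $\Delta$. The order $n$ is large in terms of all other parameters. Set
\[
D=3^r\Delta,\qquad M=D^{1/(300r^2)},\qquad Q=\frac{\log M}{30r},\qquad \gamma_0=\frac{Q-1}{D},\qquad \rho_0=e^{-18r}.
\]
Then $\gamma_0=\Theta(\log\Delta/\Delta)$. We use only free patterns in these sections.

\begin{lem}\label{lem:stable}
Let $G$ be $\gamma_0$-dense, and let $J$ be a free pattern with maximum degree at most $D$ and weights at most $M$. Suppose that each vertex $v$ either has $\mu_v\ge1$ everywhere, or has degree at most one and $\int\mu_v=1$. Then $J$ is $e^Q$-stable.
\end{lem}

\begin{proof}
The hypotheses pass to induced subpatterns, so by induction it suffices to show that $Z(J)\ge e^{-Q}Z(J-v)$ when $J-v$ is $e^Q$-stable. If $\mu_v\ge1$, lower $\mu_v$ to $1$, which does not increase $Z(J)$. Then $Z(J^\circ)=Z(J-v)$ and $R\le\gamma_0D=Q-1$, so Theorem~\ref{thm:insert} applies. In the other case, \eqref{eq:codeg} gives $Z(J)\ge(1-M\gamma_0)Z(J-v)$, which is enough.
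\end{proof}

Stability implies that the random map is well spread. Let $J$ be as in Lemma~\ref{lem:stable}, with weights at most $L$, and let $T\subseteq V(J)$. Suppose that an event $\mathcal A$ has uniform probability at most $p$ whenever the coordinates outside $T$ are fixed. Since $W_J\le L^{|T|}W_{J-T}$, we have
\begin{equation}\label{eq:spread}
\Prob_J(\mathcal A)\le (Le^Q)^{|T|}p .
\end{equation}
In particular, two given coordinates coincide with probability at most $M^2/n$. Applying this to $F$ with all weights $1$, we see that every large $\gamma_0$-dense $r$-graph contains $F$.

To exclude space barriers, we show that a set $B$ occupying a small proportion $\rho$ of the host can receive much more than its share of a copy of $F$. We use different arguments in two ranges of $\rho$.

\begin{lem}\label{lem:small}
Let $\eta>0$, let $G$ be $\gamma_0$-dense with $n$ large, and let $B\subseteq V$ have size $\rho n$, where $\eta\le\rho\le e^{-6Q}$. Then some copy of $F$ has at least $\rho^{2/3}f/2$ vertices in $B$.
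\end{lem}

\begin{lem}\label{lem:medium}
The same conclusion holds when $e^{-6Q}\le\rho\le\rho_0$.
\end{lem}

For Lemma~\ref{lem:small} we embed $F$ with a spare position for every vertex, move a few vertices into $B$, and repair the damage using the spare positions. The same device produces connectors. For Lemma~\ref{lem:medium} too many vertices must move for this to work, and we insert them into $B$ one at a time using Theorem~\ref{thm:insert}. Since $\rho^{2/3}$ exceeds $\rho$ by a power, a single well-chosen set $B$ will refute any dual solution.

\section{Divisibility Barrier}\label{sec:div}

\subsection{Spare Positions}\label{sec:spare}

Let $G$ be $\gamma_0$-dense. Form a free pattern $F_2$, with all weights $1$, by replacing each vertex of $F$ by two vertices and each edge by its $2^r$ transversal copies. Lemma~\ref{lem:stable} applies to $F_2$. A map drawn from $\Prob_{F_2}$ gives each vertex of $F$ two \emph{ordinary positions} in $V$. Suppose that some vertices of $F$ are also given one or two \emph{special positions} in $V$, chosen independently of this map.

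Call $u\ne w$ \emph{light for $w$} if $d_F(w,u)\le D^{1-1/(2r)}$. At most $rD^{1/(2r)}$ vertices are not light for $w$. Hence only $O(D^{1/2})$ edges at $w$ contain no vertex that is light for $w$. In each of the other edges $e\ni w$, fix a vertex $u(e,w)$ that is light for $w$.

A \emph{conflict} is an edge $e$ of $F$ together with a choice of one position for each of its vertices, such that $h=1$ on the chosen positions. Every conflict uses a special position. A conflict is \emph{simple} if it uses exactly one special position, say of $w$, and $u(e,w)$ is defined. In that case it \emph{belongs to} $w$ and \emph{marks} the position of $u(e,w)$ that it uses. We say that $w$ is \emph{spoiled} if either
\begin{itemize}
\item a special position of $w$ is used by a conflict that is not simple, or
\item a simple conflict belonging to $w$ marks an ordinary position of a vertex whose other ordinary position is also marked.
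\end{itemize}
Fix the special positions. By~\eqref{eq:codeg} and~\eqref{eq:spread}, the following bounds hold.
\begin{enumerate}
\item[(P1)] A potential conflict that uses an ordinary position occurs with probability at most $e^Q\gamma_0$.
\item[(P2)] Two potential conflicts that use different ordinary positions of one vertex both occur with probability at most $e^{2Q}\gamma_0^2$.
\end{enumerate}

\begin{lem}\label{lem:repair}
\begin{enumerate}
\item[(i)] Suppose that all positions are distinct. Then we can select an ordinary position for each vertex so that the selected positions form a copy of $F$, and still do so after any set of unspoiled vertices is moved to special positions.
\item[(ii)] For each $w$, the probability that $w$ is spoiled by conflicts using no special position of another vertex is $o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), select for each vertex an ordinary position that is not marked by a conflict belonging to an unspoiled vertex. One exists, because if both positions are marked, then all the conflicts marking them belong to spoiled vertices. Now move some unspoiled vertices. An edge mapped to a non-edge would be a conflict whose special positions are those of unspoiled vertices. It would therefore be simple and would mark a selected position, a contradiction.

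For (ii), by (P1) the non-simple conflicts contribute $O(D^{1/2}e^Q\gamma_0)$. There are at most $D\cdot D^{1-1/(2r)}$ pairs of edges $e,e'$ with $u(e,w)=u(e',w)$. By (P2) these contribute $O(Q^2e^{2Q}D^{-1/(2r)})$. Both terms are $o(1)$, since $e^{2Q}=D^{1/(4500r^3)}$.
\end{proof}

\subsection{Connectors}

\begin{proof}[Proof of Lemma~\ref{lem:div}]
We may assume that $G$ is $\gamma_0$-dense. Given $x,y\in V$, give one vertex $w$ of $F$ the special positions $x$ and $y$, and give no other vertex a special position. By Lemma~\ref{lem:repair}(ii) and~\eqref{eq:spread}, with probability at least $1/2$ all positions are distinct and $w$ is unspoiled. By Lemma~\ref{lem:repair}(i), the ordinary positions then contain a connector for $x$ and $y$.

On the other hand, \eqref{eq:spread} shows that a fixed $(f-1)$-set is contained in the ordinary positions with probability at most $e^{2Qf}(2f/n)^{f-1}$. So there are at least $\frac12e^{-2Qf}(2f)^{1-f}n^{f-1}$ connectors.
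\end{proof}

\section{Space Barrier}\label{sec:space}

In the first two subsections we write $\sigma=\rho^{2/3}$.

\subsection{Proof of Lemma~\ref{lem:small}}

\begin{proof}
Use the setting of Section~\ref{sec:spare}. Independently, give each vertex of $F$ with probability $\sigma$ one special position, chosen uniformly from $B$. Condition on $w$ having a special position. Apart from the event in Lemma~\ref{lem:repair}(ii), there are three ways for $w$ to be spoiled.
\begin{itemize}
\item A conflict uses the special position of $w$, another special position, and an ordinary position. By (P1), this has probability $O(\Delta\sigma e^Q\gamma_0)=O(Qe^Q\sigma)$.
\item A conflict at $w$ uses only special positions. By~\eqref{eq:codeg}, this has probability at most $\Delta\sigma^{r-1}\gamma_0/\rho\le Q\rho^{1/3}$.
\item Simple conflicts belonging to $w$ and to some $w'\ne w$ mark the two ordinary positions of one vertex. There are $O(\Delta^2)$ choices for the two edges and $w'$. By (P2), this has probability $O(Q^2e^{2Q}\sigma)$.
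\end{itemize}
Since $\rho\le e^{-6Q}$, each of these is $o(1)$. The expected number of unspoiled vertices with a special position is therefore at least $3\sigma f/4$. As $\rho\ge\eta$ and $n$ is large, the probability that two positions coincide is less than $\sigma/4$. So in some outcome all positions are distinct and there are at least $\sigma f/2$ such vertices. Lemma~\ref{lem:repair}(i) gives the required copy.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:medium}}

\begin{proof}
Let $\pi=\one_B/\rho$ and $\beta=e^{20rQ+10}$. Note that $1+\beta\pi\le e^{30rQ}=M$ and $\sigma\le1/(12r)$.

For $X\subseteq V(F)$ we define a free pattern $J(X)$. It contains the \emph{original} vertices $V(F)$, each of weight $1$, and a \emph{clone} $w^*$ of weight $1+\beta\pi$ for each $w\in X$. Its edges are indexed by the triples $(e,S,T)$ such that
\[
e\in E(F),\qquad S,T\subseteq e\text{ are disjoint},\qquad T\subseteq X,\qquad\text{and}\qquad S=\emptyset\ \text{ or }\ S\cup T\ne e .
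\]
The edge $(e,S,T)$ consists of the originals in $e\setminus(S\cup T)$, the clones of the vertices of $T$, and $|S|$ new \emph{ghost} vertices. Each ghost has weight $\pi$ and lies in no other edge. An edge with $S\ne\emptyset$ is a \emph{ghost edge}. The maximum degree is at most $D$, so $J(X)$ is $e^Q$-stable by Lemma~\ref{lem:stable}. Deleting the originals from $J(\emptyset)$ leaves isolated ghosts, and hence
\begin{equation}\label{eq:Z0}
Z(J(\emptyset))\ge e^{-Qf}.
\end{equation}

Let $S,T\subseteq e$ be disjoint with $T\subseteq X$. Given the positions of originals and clones, let $p_{e,S,T}$ be the average of $h$ when the originals of $e\setminus(S\cup T)$ and the clones of $T$ are at their positions, and the other $|S|$ arguments are independent and uniform in $B$. Integrating out the ghosts turns a ghost edge into the factor $1-p_{e,S,T}$. Let $\Pi$ be the sum of $p_{e,S,T}$ over the ghost edges of $J(X)$, and put $\Phi(X)=\sum_{e\in E(F)}\sigma^{-|e\cap X|}$.

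\begin{claim}\label{clm:greedy}
For each integer $j$ with $0\le j\le\lceil\sigma f\rceil$ there is a set $X$ of size $j$ with
\[
Z(J(X))\ge\big(\beta e^{-10rQ-1}\big)^jZ(J(\emptyset))\qquad\text{and}\qquad \Phi(X)\le\Big(1+\frac{6r}{\sigma f}\Big)^j\Delta f.
\]
\end{claim}

\begin{proof}
The case $j=0$ is clear. Suppose that $X$ works for some $j<\sigma f$. We find a vertex to add to it.

Deleting all ghost edges from $J(X)$ leaves a pattern with $Z\le(1+\beta)^j$. Since $e^p(1-p)\le1$, it follows that $\E_{J(X)}e^\Pi\le(1+\beta)^j/Z(J(X))$. By Jensen's inequality, \eqref{eq:Z0} and the choice of $X$,
\begin{equation}\label{eq:Pi}
\E_{J(X)}\Pi\le Qf+j(10rQ+2)\le2Qf.
\end{equation}

For $w\notin X$, obtain $J_w$ from $J(X\cup\{w\})$ by giving $w^*$ the weight $\pi$. Then $J_w-w^*$ is $J(X)$ together with some isolated ghosts, so $Z(J_w^\circ)=Z(J_w-w^*)=Z(J(X))$. Let $R(w)$ be the quantity $R$ of Theorem~\ref{thm:insert} for $J_w$ and $w^*$. The edge $(e,S,T\cup\{w\})$ contributes $\E_{J(X)}\,p_{e,S\cup\{w\},T}$ to $R(w)$.

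The triple $(e,S\cup\{w\},T)$ is a ghost edge of $J(X)$ unless $S=\emptyset$ and $T=e\setminus\{w\}$. As $w$ varies, each ghost edge arises in this way at most $r$ times. In the exceptional case the contribution is at most $\gamma_0/\rho$ by~\eqref{eq:codeg}, and $e$ has exactly $r-1$ vertices in $X$. The number of such edges $e$ is at most
\[
\sigma^{r-1}\Phi(X)\le e^{6r}\rho^{4/3}\Delta f\le\rho\Delta f,
\]
because $\rho\le\rho_0$. Together with~\eqref{eq:Pi}, this gives
\[
\sum_{w\notin X}R(w)\le 2rQf+\gamma_0\Delta f\le(2r+1)Qf.
\]
So at most $f/4$ vertices have $R(w)>10rQ$.

Also, $\sum_{w\notin X}\big(\Phi(X\cup\{w\})-\Phi(X)\big)\le r\Phi(X)/\sigma$. So at most $f/6$ vertices increase $\Phi$ by more than $6r\Phi(X)/(\sigma f)$. As $|X|<f/12$, some $w\notin X$ avoids both exceptions. Since $e^{-10rQ-1}\ge1/M$, Theorem~\ref{thm:insert} applies and yields
\[
Z(J(X\cup\{w\}))\ge\beta Z(J_w)\ge\beta e^{-10rQ-1}Z(J(X)).\qedhere
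\]
\end{proof}

Take $X$ from Claim~\ref{clm:greedy} with $|X|=k=\lceil\sigma f\rceil$. Then $Z(J(X))\ge(e^4\sqrt\beta)^kZ(J(\emptyset))$. By discarding the edges that contain clones, we see that the maps placing fewer than $k/2$ clones in $B$ contribute at most $2^k(1+\beta)^{k/2}Z(J(\emptyset))$ to $Z(J(X))$. These maps have probability at most $(3/e^4)^k<1/2$.

By~\eqref{eq:spread}, some map of positive weight therefore places at least $k/2$ clones in $B$ and is injective on the originals and clones. Use the position of $w^*$ for each $w\in X$, and the original position for every other vertex. The edges with $S=\emptyset$ ensure that this is a copy of $F$.
\end{proof}

\subsection{Proof of the Fractional Result}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
We may assume that $G$ is $(\rho_0\gamma_0/2)$-dense. Suppose that the lemma fails. By linear programming duality there is $\psi\colon V\to[0,f]$ whose mean is at least $1$ on every copy of $F$ and less than $1-\eta$ on $V$.

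Let $A$ consist of the $N=\lceil n/2\rceil$ vertices of smallest weight. Put $m=\max_A\psi$, and define $\chi=m-\psi$ on $A$, so that $0\le\chi\le f$. The $r$-graph $G[A]$ is $\rho_0\gamma_0$-dense and so contains $F$. Thus $m\ge1$, and $\chi$ has mean at most $m-1$ on every copy of $F$ in $G[A]$.

List the values of $\chi$ as $\chi_1\ge\dots\ge\chi_N$. For $i\ge\eta N/f$, let $B$ consist of the first $i$ vertices in this list, and put $\rho=i/N$. Then some copy of $F$ in $G[A]$ has at least $\min\{1,8\rho^{3/4}\}f$ vertices in $B$. Indeed, if $\rho\ge\rho_0$, then $G[B]$ is $\gamma_0$-dense and contains $F$. If $\rho<\rho_0$, then $\rho^{2/3}/2\ge8\rho^{3/4}$, and we apply Lemma~\ref{lem:small} or Lemma~\ref{lem:medium} to $G[A]$. Consequently
\[
\chi_i\le(m-1)\Big(1+\tfrac18(N/i)^{3/4}\Big).
\]
Since $\sum_{i\le N}(N/i)^{3/4}\le4N$, we obtain $\sum_i\chi_i\le\big(\eta+\frac32(m-1)\big)N$. Now $\psi\ge m$ outside $A$, and $N\le2n/3$. So the mean of $\psi$ on $V$ is at least
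\[
m-\tfrac23\big(\eta+\tfrac32(m-1)\big)=1-\tfrac23\eta,
\]
a contradiction.
\end{proof}

\subsection{From Fractional Tilings to Factors}

We use two standard results.

\begin{lem}[Lo and Markstr\"om~\cite{LM}]\label{lem:absorb}
For every $F$ and $\kappa>0$ there is $\eta>0$ such that the following holds for large $n$. If every two vertices of an $n$-vertex $r$-graph $G$ have at least $\kappa n^{f-1}$ connectors, then there is $U\subseteq V(G)$ with $|U|\le n/2$ and $f\mid|U|$ such that $G[U\cup U']$ has an $F$-factor for every $U'\subseteq V(G)\setminus U$ with $|U'|\le\eta n$ and $f\mid|U'|$.
\end{lem}

\begin{thm}[Kahn~\cite{Ka}]\label{thm:Kahn}
For all $f\ge2$ and $\eta>0$ there is $\xi>0$ with the following property. If an $f$-graph has a fractional matching of total weight $t$ in which the edges containing any given pair of vertices have total weight at most $\xi$, then it has a matching of size at least $(1-\eta)t$.
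\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the existence of factors for odd $r$ remains to be proved. Let $\gamma=c\log\Delta/\Delta$, with $c$ as in Lemmas~\ref{lem:div} and~\ref{lem:space}. Let $G$ be $(\gamma/4)$-dense with $f\mid n$ and $n$ large. Lemmas~\ref{lem:div} and~\ref{lem:absorb} give $U$ and $\eta$. Then $G'=G-U$ is $(\gamma/2)$-dense. Put $n'=v(G')$.

Fix a large constant $m$. By Hoeffding's inequality for the hypergeometric distribution and a union bound over $\binom m{r-1}$ subsets, at least a $(1-\eta/3)$-proportion of the $m$-subsets of $V(G')$ induce $\gamma$-dense $r$-graphs. By Lemma~\ref{lem:space}, each of these has a fractional $F$-tiling of weight at least $(1-\eta/3)m/f$.

Add these tilings and divide by $\binom{n'-1}{m-1}$. The result is a fractional $F$-tiling of $G'$ of weight at least $(1-\eta/3)^2n'/f$, in which each pair of vertices has weight at most $m/n'$. Applying Theorem~\ref{thm:Kahn} to the vertex sets of copies of $F$, we find disjoint copies covering all but at most $\eta n$ vertices of $G'$. The uncovered vertices, together with $U$, have an $F$-factor.
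\end{proof}

\section{Inserting a Vertex in Odd Uniformity}\label{sec:tech}

\subsection{Proof Overview}

We replace each factor $1-h_e$ at $v$ by $1-sh_e$ and let $s$ run from $0$ to $1$. The logarithm of the resulting partition function has slope $-R$ at $0$, so it suffices to show that it is almost convex. The first two derivatives count violated edges and pairs of violated edges.

In almost every edge $e\ni v$ we choose a vertex $u_e$, and we replace $h_e$ by an approximation $\lambda_e$ to its conditional expectation when $u_e$ is resampled. The two derivatives then become, approximately, the first and second moments of $\sum_e\lambda_e$, and convexity follows from the Cauchy--Schwarz inequality. Errors arise from edges that link two chosen vertices. We control them using stability and the lemma below.

Throughout this section $D$, $M$, $J$ and $v$ are as in Theorem~\ref{thm:insert}. We write $d=d_J$, we let $\cE$ be the set of edges at $v$, and we put $\tau=D^{-1/(30r)}$. Since $M=\tau^{-1/(10r)}$ and $r\ge3$,
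\begin{equation}\label{eq:param}
M^{6r+8}\tau\to0\quad\text{as }D\to\infty .
\end{equation}

\subsection{The Role of Parity}

Call three distinct edges \emph{closed} if no vertex lies in exactly one of them. Integrating out one vertex at a time and using~\eqref{eq:codeg}, we see that distinct edges $e,e',e''$ satisfy
\begin{equation}\label{eq:triple}
\int h_eh_{e'}h_{e''}\le\begin{cases}\gamma^2&\text{if they are closed,}\\ \gamma^3&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:parity}
There are $\cE_1\subseteq\cE$ and vertices $u_e\in e\setminus\{v\}$, for $e\in\cE_1$, such that
\begin{enumerate}
\item[(a)] $|\cE\setminus\cE_1|\le D^{1/2}$;
\item[(b)] $d(v,u_e)\le\tau^5D$ for all $e\in\cE_1$;
\item[(c)] there are $O(\tau^5D^2)$ closed triples $(e,e',e'')$ with $e,e'\in\cE_1$ and $u_e\notin e'$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a pair of vertices \emph{heavy} if it lies in more than $\tau^5D$ edges. Each vertex is in at most $r\tau^{-5}$ heavy pairs. Let $N$ be the set of vertices within distance two of $v$ in the graph of heavy pairs, so that $|N|\le\tau^{-15}=D^{1/(2r)}$. Let $\cE_1$ consist of the edges at $v$ that are not contained in $N$, and choose $u_e\in e\setminus N$. Then (a) and (b) hold.

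For (c), fix $e$ and write $u=u_e$. In a closed triple every vertex of the union is covered two or three times. Since $3r$ is odd, some vertex $y$ lies in all three edges. There are at most $r$ choices of $y\in e$. As $u\notin e'$, we have $u\in e''$ and $y\ne u$.

If $y\ne v$ and $vy$ is not heavy, there are at most $\tau^5D$ choices of $e'$. Otherwise $uy$ is not heavy, since $u\notin N$, and there are at most $\tau^5D$ choices of $e''$. In either case the remaining edge lies in the union of the other two, which leaves at most $4^r$ choices for it.
\end{proof}

\subsection{Proof of the Main Technical Result}

\begin{proof}[Proof of Theorem~\ref{thm:insert}]
Write $J^-=J-v$ and $z=x_v$. Let $\E$ denote expectation when the coordinates of $J^-$ have law $\Prob_{J^-}$ and $z$ is uniform and independent of them. For $s\in[0,1]$ put
\[
\omega=\mu_v(z)\prod_{e\in\cE}(1-sh_e),
\]
with an additional factor $\one[z\ne x_u]$ for each $u\in V(J^-)$ if $J$ is injective. Then $0\le\omega\le M$. The polynomial $g(s)=\E\omega$ satisfies
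\[
g(0)=\frac{Z(J^\circ)}{Z(J^-)},\qquad g(1)=\frac{Z(J)}{Z(J^-)},\qquad \frac{g'(0)}{g(0)}=-R.
\]
Let $\omega_e$ and $\omega_{ee'}$ be obtained from $\omega$ by omitting the factors of the indicated edges. Let $\omega^u$ and $\omega^{uu'}$ be obtained by omitting all factors that involve the indicated vertices. Then
\[
-g'=\sum_{e\in\cE}\E\,\omega_eh_e,\qquad g''=\sum_{e\ne e'}\E\,\omega_{ee'}h_eh_{e'},
\]
where the second sum is over ordered pairs of edges of $\cE$.

Take $\cE_1$ and the vertices $u_e$ from Lemma~\ref{lem:parity}. For $e\in\cE_1$ and $u=u_e$, write $W_{J^-}=W_{J^--u}\,a_u$, so that $a_u$ is the product of the factors involving $x_u$. Define
\[
A_u=\int a_u\,dx_u,\qquad B_e=\int a_uh_e\,dx_u,\qquad \lambda_e=\frac{B_e}{A_u+\tau},\qquad \lambda=\sum_{e\in\cE_1}\lambda_e .
\]
By~\eqref{eq:codeg} we have $B_e\le M\gamma$, and so
\begin{equation}\label{eq:lambda}
0\le\lambda_e\le\frac{M^2}{\tau D}.
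\end{equation}
Put $\zeta=M^{6r+4}\tau$. All the estimates below are uniform in $s$.

\begin{claim}\label{clm:first}
$-g'\le\E\,\omega\lambda+O(\zeta)$.
\end{claim}

\begin{proof}
Each edge outside $\cE_1$ contributes at most $M\gamma$ to $-g'$. These edges contribute at most $M^2D^{-1/2}$ in total.

Let $e\in\cE_1$ and $u=u_e$. Given the other coordinates, $x_u$ has density $a_u/A_u$. Hence
\[
\E\,\omega_eh_e\le\E\,\omega^uh_e=\E\big[\omega^uB_e/A_u\big].
\]
We have $B_e/A_u-\lambda_e\le\tau B_e/A_u^2$. Moreover, $A_u$ does not depend on $z$, and $\int B_e\,dz\le\gamma A_u$. By stability, $\E[1/A_u]\le Z(J^--u)/Z(J^-)\le M$. Therefore
\[
\E\,\omega_eh_e\le\E\,\omega^u\lambda_e+M^2\gamma\tau .
\]
Next,
\[
\omega^u-\omega\le M\Big(\one[z=x_u]+\sum_{e^*\supseteq\{u,v\}}h_{e^*}\Big).
\]
By Lemma~\ref{lem:parity}(b), the right side has expectation at most $M(1/n+\gamma\tau^5D)\le2M^2\tau^5$. With~\eqref{eq:lambda}, this gives $\E\,\omega^u\lambda_e\le\E\,\omega\lambda_e+2M^4\tau^4/D$. Summing over the at most $D$ edges of $\cE_1$ proves the claim.
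\end{proof}

\begin{claim}\label{clm:second}
$\E\,\omega\lambda^2\le g''+O(\zeta)$.
\end{claim}

\begin{proof}
For $e,e'\in\cE_1$ write $u=u_e$ and $u'=u_{e'}$. Call the ordered pair $(e,e')$ \emph{regular} if $u\notin e'$, $u'\notin e$ and $d(u,u')\le\tau^2D$. By Lemma~\ref{lem:parity}(b), at most $2\tau^5D^2$ pairs fail one of the first two conditions; this count includes the pairs with $e=e'$. For each $e$ there are at most $r\tau^{-2}$ vertices $u'$ with $d(u,u')>\tau^2D$, and each of them equals $u_{e'}$ for at most $\tau^5D$ edges $e'$. Thus $O(\tau^3D^2)$ pairs are not regular. By~\eqref{eq:lambda}, they contribute $O(M^5\tau)$ to $\E\,\omega\lambda^2$.

Fix a regular pair, and write $W_{J^-}=W_{J^--u-u'}\,a\,b\,k$. Here $a$ collects the factors involving $x_u$ but not $x_{u'}$, $b$ collects those involving $x_{u'}$ but not $x_u$, and $k\in\{0,1\}$ collects those involving both. Put
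\[
A=\int a\,dx_u,\quad B=\int ah_e\,dx_u,\quad A'=\int b\,dx_{u'},\quad B'=\int bh_{e'}\,dx_{u'}.
\]
None of these depends on $x_u$ or $x_{u'}$. Since $a_u=ak$, we have $B_e\le B$ and
\[
A-A_u=\int a(1-k)\,dx_u\le M(\gamma\tau^2D+1/n)\le\tau .
\]
Hence $A\lambda_e\le B$, and in the same way $A'\lambda_{e'}\le B'$. It follows that
\[
\iint abk\,\lambda_e\lambda_{e'}\,dx_u\,dx_{u'}\le BB'=\iint ab\,h_eh_{e'}\,dx_u\,dx_{u'}.
\]
Now $\omega\le\omega^{uu'}$, and $\omega^{uu'}$ depends on neither $x_u$ nor $x_{u'}$. So
\begin{equation}\label{eq:diff}
\E\,\omega\lambda_e\lambda_{e'}-\E\,\omega_{ee'}h_eh_{e'}\le\frac1{Z(J^-)}\int W_{J^--u-u'}\,ab\,h_eh_{e'}\big(\omega^{uu'}-k\,\omega_{ee'}\big).
\end{equation}

Let $\mathcal I(e,e')$ be the set of edges of $J$, other than $e$ and $e'$, that contain at least two of $v,u,u'$. Then $|\mathcal I(e,e')|\le3\tau^2D$, and
\begin{equation}\label{eq:union}
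\omega^{uu'}-k\,\omega_{ee'}\le M\Big(\one[x_u=x_{u'}]+\one[x_u=z]+\one[x_{u'}=z]+\sum_{e''\in\mathcal I(e,e')}h_{e''}\Big).
\end{equation}
Suppose that $\{u,u'\}\subseteq T\subseteq V(J^-)$, and that $\theta\ge0$ depends only on $z$ and the coordinates in $T$. We have $W_{J^--u-u'}\,ab\le M^{|T|}W_{J^--T}$, and stability gives $Z(J^--T)\le M^{|T|}Z(J^-)$. Hence
\[
\frac1{Z(J^-)}\int W_{J^--u-u'}\,ab\,\theta\le M^{2|T|}\int\theta .
\]
Substitute~\eqref{eq:union} into~\eqref{eq:diff} and apply this bound to each term, with $|T|\le3r$. The right side of~\eqref{eq:diff} is then at most
\[
M^{6r+1}\Big(\frac3n+\sum_{e''\in\mathcal I(e,e')}\int h_eh_{e'}h_{e''}\Big).
\]
Finally, sum over the regular pairs using~\eqref{eq:triple} and Lemma~\ref{lem:parity}(c). The total is at most
\[
M^{6r+1}\Big(\frac{3D^2}n+3\tau^2D^3\gamma^3+O(\tau^5D^2\gamma^2)\Big)=O(\zeta).
\]
Every term of $g''$ is nonnegative, so the claim follows.
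\end{proof}

We have $g\le M$ and $0\le-g'\le M\gamma D\le M^2$. By Claim~\ref{clm:first}, the Cauchy--Schwarz inequality and Claim~\ref{clm:second},
\[
(g')^2\le(\E\,\omega\lambda)^2+O(M^2\zeta)\le g\cdot\E\,\omega\lambda^2+O(M^2\zeta)\le gg''+O(M^2\zeta).
\]
By~\eqref{eq:param}, the last error is at most $M^{-2}$ when $D$ is large. Thus $(\log g)''\ge-1$ at every $s\in[0,1]$ with $g(s)\ge1/M$.

By hypothesis $g(0)e^{-R-1}\ge1/M$. Let $s_0\le1$ be maximal such that $g\ge1/M$ on $[0,s_0]$. On this interval Taylor's theorem gives
\[
g(s)\ge g(0)e^{-Rs-s^2/2}\ge g(0)e^{-R-1/2}>1/M.
\]
By continuity $s_0=1$. Hence $g(1)\ge g(0)e^{-R-1}$, which is the assertion of the theorem.
\end{proof}

\end{document}
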